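\documentclass{article}

\usepackage{amsmath,amssymb}

\newcommand{\proof}{{\bf Proof:  }}
\newcommand{\qed}{\hfill$\Box$}
\newcommand{\C}{{\bf C}}
\newcommand{\bd}{{\bf d}}
\newcommand{\bk}{{\bf k}}
\newcommand{\bt}{{\bf t}}
\newcommand{\bn}{{\bf n}}
\newcommand{\mm}{{\bf m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\git}{/\!/}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\parindent0pt
\parskip1ex
\title{\bf Small desingularizations of finite covers of quiver moduli and GIT quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We prove that, for a generic stability and an arbitrary dimension vector, the moduli space of semistable quiver representations has a finite cover admitting a small desingularization. If the non-stable locus has codimension at least two, the greatest common divisor of the degrees of all such covers is that of the dimension vector. Analogous results hold for moduli of vector bundles on curves. Such covers also exist for the quotient of every self-dual representation of a reductive group.
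\end{abstract}

\section{Introduction}\label{s1}

A principle attributed to J. Bernstein in \cite{FGIK} predicts a small resolution behind every intersection Poincar\'e polynomial which can be found by hand. Quiver moduli are a natural test case, since their intersection Betti numbers are given by Donaldson--Thomas invariants \cite{MeR}. In \cite{R}, Reineke confirms the prediction for indivisible dimension vectors by deforming the stability. This leaves out the most classical singular examples, such as matrix invariants and, for curves, the moduli spaces of bundles of degree zero. These spaces have no small desingularization in general.

We show that the principle holds for all dimension vectors once a finite cover is allowed. The main result, Theorem \ref{main}, attaches to every vertex $i$ with $d_i>0$ a finite cover of $M_\bd^{\Theta-\rm sst}(Q)$ of degree $d_i$, together with a small desingularization of this cover. We assume here that $\Theta$ is generic, that stable representations exist, and that the moduli space is not a point. Conversely, if the non-stable locus has codimension at least two, the degree of every finite cover with a small desingularization is divisible by $\gcd(\bd)$ (Corollary \ref{gcd}). Thus the least possible degree is exactly $n$ for invariants of $n\times n$-matrices, and exactly $r$ for bundles of rank $r$ and degree zero, apart from one smooth exception in each family.

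If the quiver has a loop at $i$, there is also an explicit Galois cover. Its small desingularization $Y$ satisfies
$${\rm IH}_c^*(M_\bd^{\Theta-\rm sst}(Q),{\bf Q})\simeq H_c^*(Y,{\bf Q})^{S_{d_i}},$$
see Theorem \ref{galois}. Without control on the degree, existence extends to arbitrary reductive groups (Theorem \ref{general}). This covers quotients of all self-dual representations and moduli spaces of principal bundles on curves.

The covers in Theorem \ref{main} are spectral covers. We choose a general natural endomorphism $\varphi$ of the space $V_i$ of a semistable representation $V$. The cover records an eigenvalue of $\varphi$, and the desingularization records an eigenvector which generates $V$. To prove smallness, we have to know when the eigenvector conditions at two points of one fibre are dependent. The dependence is measured by the largest common quotient of the two framed representations, and it is compensated by the codimension of the locus where such a quotient exists.

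We use the following earlier work. The desingularizations lie in the smooth models of \cite{ER}, which are shown in \cite{MeR} to be virtually small over the moduli space. The nullcone estimate behind this (Lemma \ref{fibreprod}) is due to \cite{MeR,R} for quivers; for general groups see \cite[Section 7.2]{BDIKP}. Our eigenvector locus represents the Euler class which Mochizuki \cite{Mo} and Joyce \cite{J} use to define enumerative invariants in the presence of strictly semistable objects; see also \cite{BK}. Theorem \ref{galois} is modelled on the Grothendieck--Springer resolution. Other descriptions of Donaldson--Thomas invariants by symmetric group actions are given in \cite{HLR,RRT}. The lower bound on degrees uses a cyclic algebra as in \cite{BHH,BPT}, and the hypersurface sections in Section \ref{s6} adapt an idea of \cite{KV}.

Section \ref{s2} collects the facts we need on small maps, slices and quiver moduli. The covers and their desingularizations are constructed in Section \ref{s3}, and smallness is proved in Section \ref{s4}. Section \ref{s5} deals with the possible degrees, and Section \ref{s6} with arbitrary reductive groups. Section \ref{s7} contains examples, and shows that the symmetry assumption cannot be dropped.

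\section{Small maps, quotients and quiver moduli}\label{s2}

All varieties are defined over $\C$. The empty set has dimension $-\infty$.

\subsection{Small maps}\label{s21}

Let $p:P\rightarrow X$ be a surjective projective morphism of irreducible quasi-projective varieties, with $P$ smooth, and put $e=\dim P-\dim X$. We call $p$ {\it virtually small} if
\begin{equation}\label{vs}
\dim\{\xi\in X\,:\,\dim p^{-1}(\xi)\geq e+k\}<\dim X-2k\quad\mbox{for all }k\geq 1.
\end{equation}
If moreover $e=0$, then $p$ is small in the sense of \cite[Section 6.2]{GM}, and we call it a {\it small alteration}. A small alteration of degree one is a small desingularization.

Products of small alterations are small alterations, and so are their compositions with finite surjective maps $X\rightarrow X_1$. By Stein factorization, $X$ has a small alteration of degree $r$ if and only if some irreducible finite cover of $X$ of degree $r$ has a small desingularization.

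For a small alteration $f:Y\rightarrow X$, the complex $Rf_*{\bf Q}_Y$ is the intersection complex of the local system $f_*{\bf Q}_Y|_U$, where $U$ is a smooth dense open subset over which $f$ is \'etale \cite[Section 6.2]{GM}. In particular, ${\rm IH}_c^*(X,{\bf Q})$ is a canonical direct summand of $H_c^*(Y,{\bf Q})$.

\subsection{Quotients and slices}\label{s22}

Let a reductive group $G$ act on a smooth irreducible variety $R$, with a good quotient $\pi:R\rightarrow X$. We always assume $X$ to be quasi-projective. For a point $x\in R$ with closed orbit, the stabilizer $H=G_x$ is reductive and acts on the normal space $N=N_x=T_xR/T_x(Gx)$.

By Luna's slice theorem \cite{Lu}, the points $\pi(x)\in X$ and $0\in N\git H$ have a common affine \'etale neighbourhood $W$ such that
\begin{equation}\label{luna}
R\times_XW\simeq G\times^H(N\times_{N\git H}W)
\end{equation}
as $G$-varieties over $W$. Hence the fibre of $\pi$ through $x$ is $G\times^H{\rm Null}(N)$, where ${\rm Null}(N)$ is the nullcone. Only finitely many conjugacy classes of such subgroups $H$ occur. The points of $X$ belonging to one class form a smooth locally closed subset, the Luna stratum, whose dimension at $\pi(x)$ is $\dim N^H$.

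Let $E$ be a $G$-equivariant vector bundle on $R$. After shrinking $W$, the isomorphism (\ref{luna}) identifies the pullback of $E$ with the bundle induced by the $H$-module $E_x$. Indeed, the identity of $E_x$ extends $H$-equivariantly over the slice because $H$ is reductive.

We call the action {\it balanced} if, for every $x$ with closed orbit and every $\lambda:\C^*\rightarrow G_x$, the space $T_xR$ has equally many positive and negative $\lambda$-weights, counted with multiplicity. The Lie algebras of $G$ and $G_x$ have this property, so it is equivalent to require it for $N_x$. Every self-dual representation is balanced.

\subsection{Quiver moduli}\label{s23}

We use the notation of \cite{R}. For a finite quiver $Q$ and a dimension vector $\bd$, the group $G_\bd=\prod_i{\rm GL}_{d_i}(\C)$ acts on the space $R_\bd(Q)$ of representations. The Euler form is
$$\langle\bd,{\bf e}\rangle=\sum_id_ie_i-\sum_{\alpha:i\rightarrow j}d_ie_j,$$
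so that $\dim R_\bd(Q)-\dim G_\bd=-\langle\bd,\bd\rangle$. The quotient $M_\bd^{\rm ssimp}(Q)=R_\bd(Q)\git G_\bd$ records the composition factors of a representation. If $Q$ is symmetric, then $R_\bd(Q)$ is self-dual.

For a stability $\Theta$ with $\Theta(\bd)=0$, the semistable locus $R_\bd^{\Theta-\rm sst}(Q)$ has a quasi-projective good quotient $M_\bd^{\Theta-\rm sst}(Q)$ \cite{K}. Its stable part $M_\bd^{\Theta-\rm st}(Q)$ is empty or smooth of dimension $1-\langle\bd,\bd\rangle$. The closed orbits are those of the direct sums $V=\bigoplus_kU_k^{m_k}$ of pairwise non-isomorphic stable representations, with dimension vectors $\bd^k\in{\rm Ker}(\Theta)$. The stabilizer of $V$ is $G_\mm$. The normal space is ${\rm Ext}^1(V,V)=R_\mm(Q_V)$, where the local quiver $Q_V$ has $\delta_{k,l}-\langle\bd^k,\bd^l\rangle$ arrows from $k$ to $l$ \cite{AL,LP}.

We call $\Theta$ {\it generic} if the Euler form is symmetric on the dimension vectors ${\bf e}\leq\bd$ with $\Theta({\bf e})=0$. All local quivers are then symmetric. This holds under the symmetry assumption of \cite{R}, in particular for every stability on a symmetric quiver. For an arbitrary quiver, it holds for all $\Theta$ outside finitely many hyperplanes in $\bd^\perp$.

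\section{Construction of covers and desingularizations}\label{s3}

To treat quivers and curves at the same time, we isolate the local structure which is used.

\begin{definition}\label{type} Let $\pi:R\rightarrow X$ be as in Section \ref{s22}, let $E$ be a $G$-equivariant vector bundle of rank $r\geq 1$ on $R$, and let $\chi$ be a character of $G$. We say that $(R,G,E,\chi)$ is of quiver type if, for every $x\in R$ with closed orbit, there are a symmetric quiver $Q_x$, a dimension vector $\mm=\mm(x)$ and an isomorphism $G_x\simeq G_\mm$ under which
\begin{enumerate}
\item the direct sum of $N_x$ and some trivial representation is $R_\mm(Q_x)$,
\item $E_x\simeq\bigoplus_k(\C^{m_k})^{n_k}$ for integers $n_k\geq 0$,
\item $\chi$ restricts to $\prod_k\det(g_k)^{a_k}$ for integers $a_k>0$.
\end{enumerate}
The point $\pi(x)$ is called stable if $G_x\simeq\C^*$. The stable points form a smooth open subset $X^{\rm st}$.
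\end{definition}

The basic example is $R=R_\bd^{\Theta-\rm sst}(Q)$ for generic $\Theta$, with $G=G_\bd$, $\chi=\prod_j\det(g_j)$, and $E$ the bundle with fibre $V_i$, for a vertex $i$ with $d_i>0$. Here $n_k=d^k_i$ and $a_k=\dim\bd^k$.

For the rest of this section, $(R,G,E,\chi)$ is of quiver type, $X^{\rm st}\neq\emptyset$ and $\dim X\geq 1$. Let $\widetilde{\pi}:{\rm Tot}(E)\rightarrow X$ be the projection from the total space of $E$. We define a projective morphism and a coherent sheaf of algebras by
$$p:P={\rm Proj}_X\bigoplus_{j\geq 0}(\widetilde{\pi}_*\mathcal{O}_{{\rm Tot}(E)})^{G,\chi^j}\rightarrow X,\qquad\cA=(\pi_*\mathcal{E}nd(E))^G.$$
Both constructions commute with \'etale base change on $X$, with induction from a reductive subgroup, and with multiplication by a trivial representation. By (\ref{luna}), their local properties can therefore be checked in a {\it local model}
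$$R=R_\mm(Q),\qquad G=G_\mm,\qquad E_V=\bigoplus_kV_k^{n_k},$$
with $Q$ symmetric. Since $X^{\rm st}$ is dense, the local models which occur contain simple representations. In a local model we thus have $\dim X=1-\langle\mm,\mm\rangle$ and $r=\bn\cdot\mm$.

In a local model, let $\Pi=\bigoplus_k\Pi_k^{n_k}$, where $\Pi_k$ is the projective module over the path algebra attached to the vertex $k$. Then $E_V={\rm Hom}(\Pi,V)$. We say that $v\in E_V$ {\it generates} $V$ if the map $v:\Pi\rightarrow V$ is surjective. The following description of $P$ is that of \cite{ER}.

\begin{lemma}\label{model} The variety $P$ is the quotient of an open subset of ${\rm Tot}(E)$ by a free action of $G$. It is smooth and irreducible of dimension $\dim X+r-1$, and its fibre over a stable point $\pi(x)$ is the space of lines in $E_x$. In a local model, the open subset consists of the pairs $(V,v)$ such that $v$ generates $V$.
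\end{lemma}

\proof It suffices to treat a local model, where we apply the numerical criterion of \cite{K}. Let $\lambda$ be a one-parameter subgroup for which $\lim_{t\rightarrow 0}\lambda(t)(V,v)$ exists. Then the sum of the weight spaces of non-negative weight is a subrepresentation containing the image of $v$. If $v$ generates $V$, all weights are therefore non-negative, and $\lambda$ pairs positively with $\chi$ unless it is trivial. So $(V,v)$ is stable, and its stabilizer is clearly trivial.

If $v$ generates a proper subrepresentation, let $\lambda$ act with weight $0$ on it and with weight $-1$ on a complement. This destabilizes $(V,v)$. The remaining claims follow.\qed

The bundle $E$ descends to $P$, and $v$ defines a nowhere vanishing section of it. Let $\cT$ be the quotient bundle. It has rank $r-1$, and its fibre at $y=[x,v]$ is $E_x/\C v$. We have an evaluation map
$$p^*\cA\rightarrow\cT,\qquad a\mapsto a(v)\bmod\C v.$$
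We write $\cA(\xi)$ for the fibre of $\cA$ at $\xi\in X$. Over $X^{\rm st}$, the sheaf $\cA$ is an Azumaya algebra, and $\cA(\pi(x))\simeq{\rm End}(E_x)$.

\begin{lemma}\label{surj} The evaluation map $p^*\cA\rightarrow\cT$ is surjective.
\end{lemma}

\proof In a local model, every $a\in{\rm End}(\Pi)$ acts on ${\rm Hom}(\Pi,V)$ by composition, and so defines a section of $\cA$. If $v:\Pi\rightarrow V$ is surjective, every map $\Pi\rightarrow V$ has the form $v\circ a$, because $\Pi$ is projective.\qed

Since $X$ is quasi-projective, we can choose a line bundle $L$ and a finite-dimensional subspace $B\subset H^0(X,\cA\otimes L)$ such that
\begin{equation}\label{sep}
B\rightarrow(\cA\otimes L)(\xi)\oplus(\cA\otimes L)(\xi')\quad\mbox{is surjective for all }\xi\neq\xi'.
\end{equation}
An element $\varphi\in B$ is an equivariant map $E\rightarrow E\otimes\pi^*L$. The coefficients of its characteristic polynomial are invariant, so they descend to $X$. They define the {\it spectral cover}
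$$X_\varphi=\{\det(z-\varphi)=0\}\subset{\rm Tot}(L),$$
which is finite and flat of degree $r$ over $X$. By evaluation, $\varphi$ also defines a section of $\cT\otimes p^*L$. Its zero scheme is
$$Y_\varphi=\{[x,v]\in P\,:\,v\mbox{ is an eigenvector of }\varphi_x\}.$$
The eigenvalue gives a projective morphism $Y_\varphi\rightarrow X_\varphi$ over $X$.

\begin{proposition}\label{smooth} For general $\varphi\in B$, the scheme $Y_\varphi$ is smooth of pure dimension $\dim X$.
\end{proposition}

\proof By Lemma \ref{surj}, the scheme $\mathcal{Y}=\{(\varphi,y)\,:\,y\in Y_\varphi\}$ is a subbundle of corank $r-1$ of the trivial bundle $B\times P\rightarrow P$. It is thus smooth and irreducible of dimension $\dim B+\dim X$. It surjects onto $B$, since eigenvectors exist over a stable point. The claim follows by generic smoothness.\qed

\section{Smallness}\label{s4}

We prove smallness by bounding the dimension of $Y_\varphi\times_XY_\varphi$. We first put the nullcone estimate of \cite{MeR,R,BDIKP} into a suitable form, and then refine it to an estimate for pairs of points of $P$.

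\subsection{Two dimension estimates}\label{s41}

\begin{lemma}\label{fibreprod} Let $\pi:R\rightarrow X$ be the quotient of a balanced action. Let $X_j\subset X$ be the set of points whose closed orbit has a stabilizer of rank at least $j$. Then the part of $R\times_XR$ lying over $X_j$ has dimension at most $\dim R+\dim G-j$.
\end{lemma}

\proof Let $S$ be a connected component of a Luna stratum, let $\xi\in S$, and let $H$ and $N$ be the corresponding stabilizer and normal space.

By the Hilbert--Mumford criterion, ${\rm Null}(N)$ is a finite union of sets $H\cdot N^{\lambda>0}$, where $N^{\lambda>0}$ is the sum of the positive weight spaces of a one-parameter subgroup $\lambda$ of $H$. This subspace is stable under a Borel subgroup of $H$. As the action is balanced, its dimension is at most $\frac{1}{2}(\dim N-\dim N^H)$. Hence
$$2\dim{\rm Null}(N)\leq\dim H-{\rm rk}\,H+\dim N-\dim N^H.$$
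We also have
$$\dim\pi^{-1}(\xi)=\dim G-\dim H+\dim{\rm Null}(N),$$
$$\dim N=\dim R-\dim G+\dim H,\qquad\dim S=\dim N^H.$$
Together, these give $\dim S+2\dim\pi^{-1}(\xi)\leq\dim R+\dim G-{\rm rk}\,H$.\qed

We return to the setting of Section \ref{s3}. For points $y,y'\in P$ over the same $\xi\in X$, let $\rho(y,y')$ be the rank of the evaluation map
$$\cA(\xi)\rightarrow\cT_y\oplus\cT_{y'}.$$
This is the number of independent linear conditions imposed on $\varphi\in B$ by $y,y'\in Y_\varphi$.

\begin{proposition}\label{key} For every $\rho\geq 0$, the set of pairs $(y,y')\in P\times_XP$ which lie over $X\setminus X^{\rm st}$ and satisfy $\rho(y,y')=\rho$ has dimension at most $\dim X-1+\rho$.
\end{proposition}

\proof We may work in a local model. Write $y=[V,v]$ and $y'=[V',v']$, and let $I,I'\subset\Pi$ be the kernels of $v$ and $v'$. Put $W=\Pi/(I\cap I')$ and $T=\Pi/(I+I')$, and let $v_T:\Pi\rightarrow T$ be the projection. There is an exact sequence
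$$0\rightarrow W\rightarrow V\oplus V'\rightarrow T\rightarrow 0.$$
Let $Z_\bt$ be the constructible set of pairs over $X\setminus X^{\rm st}$ for which $T$ has dimension vector $\bt$. It suffices to show that
\begin{equation}\label{goal}
\dim Z_\bt\leq\dim X-1+\rho(y,y')\quad\mbox{for all }(y,y')\in Z_\bt.
\end{equation}

We first bound $\rho$ from below. The map $(v,v'):\Pi\rightarrow W$ is surjective. As in Lemma \ref{surj}, the subspace $\cA(\xi)\cdot(v,v')$ of $E_V\oplus E_{V'}$ therefore contains ${\rm Hom}(\Pi,W)$. So the cokernel of the evaluation map is a quotient of ${\rm Hom}(\Pi,T)/\C v_T$. This gives
\begin{equation}\label{rank}
\rho(y,y')=2r-2\mbox{ if }\bt=0,\qquad\rho(y,y')\geq 2r-1-\bn\cdot\bt\mbox{ if }\bt\neq 0.
\end{equation}
We now distinguish three cases.

Suppose that $\bt=\mm$. Then $I=I'$, so $y=y'$. Thus $\dim Z_\mm\leq\dim P-1=\dim X-1+(r-1)$, and (\ref{goal}) follows from (\ref{rank}).

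Suppose that $\bt=0$. A semisimple representation which is not simple has an automorphism group of rank at least two. By Lemma \ref{fibreprod}, the pairs $(V,V')$ in question thus form a set of dimension at most $\dim R_\mm(Q)+\dim G_\mm-2$. We add $2r$ for the choice of $v$ and $v'$, and divide by the free action of $G_\mm\times G_\mm$. This gives
$$\dim Z_0\leq-\langle\mm,\mm\rangle-2+2r=\dim X-1+(2r-2),$$
as required.

Finally, suppose that $0\neq\bt\neq\mm$, and put $\bk=\mm-\bt$. The kernels $K$ and $K'$ of the maps $V\rightarrow T$ and $V'\rightarrow T$ have dimension vector $\bk$. They have the same composition factors, because $V$ and $V'$ do. After choosing bases, we can write
$$V=\begin{pmatrix}K&*\\0&T\end{pmatrix},\quad v=\begin{pmatrix}*\\v_T\end{pmatrix},\qquad V'=\begin{pmatrix}K'&*\\0&T\end{pmatrix},\quad v'=\begin{pmatrix}*\\v_T\end{pmatrix}.$$
We count the parameters in such a presentation:
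\begin{itemize}
\item the pair $(T,v_T)$ contributes $\dim R_\bt(Q)+\bn\cdot\bt$;
\item the pair $(K,K')$ contributes at most $\dim R_\bk(Q)+\dim G_\bk-1$, by Lemma \ref{fibreprod} for $R_\bk(Q)$ and $j=1$;
\item the starred entries contribute $2\sum_{\alpha:i\rightarrow j}t_ik_j+2\,\bn\cdot\bk$.
\end{itemize}
Consider the subgroup of $G_\mm\times G_\mm$ consisting of pairs of block triangular base changes which agree on $T$. It has dimension
$$\dim G_\bt+2\dim G_\bk+2\sum_it_ik_i.$$
It acts freely on the presentations in which $v$ and $v'$ generate, and it does not change $(y,y')$. Therefore
\begin{align*}
\dim Z_\bt&\leq-\langle\bt,\bt\rangle-\langle\bk,\bk\rangle-2\langle\bt,\bk\rangle-1+\bn\cdot\bt+2\,\bn\cdot\bk\\
&=-\langle\mm,\mm\rangle+2r-1-\bn\cdot\bt,
\end{align*}
where the last step uses the symmetry of $Q$. Since $-\langle\mm,\mm\rangle=\dim X-1$, this estimate and (\ref{rank}) prove (\ref{goal}).\qed

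\subsection{Main theorem}\label{s42}

\begin{theorem}\label{main} Let $(R,G,E,\chi)$ be of quiver type, with $E$ of rank $r$. Assume that the quotient $X$ has positive dimension and contains a stable point. Then the following holds for general $\varphi\in B$:
\begin{enumerate}
\item the variety $Y_\varphi$ is smooth and irreducible, and $f:Y_\varphi\rightarrow X$ is a small alteration of degree $r$;
\item the spectral cover $X_\varphi$ is reduced and irreducible, and $Y_\varphi\rightarrow X_\varphi$ is a small desingularization.
\end{enumerate}
\end{theorem}

\proof Let $U_\varphi\subset X^{\rm st}$ be the open subset on which $\varphi$ has $r$ distinct eigenvalues. It is non-empty for general $\varphi$. Over $U_\varphi$, the map $Y_\varphi\rightarrow X_\varphi$ is an isomorphism, and $f$ is finite \'etale of degree $r$. Consider
$$\mathcal{W}=\{(\varphi,y,y')\in B\times(P\times_XP)\,:\,y,y'\in Y_\varphi,\ p(y)\notin U_\varphi\}.$$
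We claim that $\dim\mathcal{W}\leq\dim B+\dim X-1$.

The elements $\varphi$ with $y,y'\in Y_\varphi$ form a linear subspace of $B$ of codimension $\rho(y,y')$. Over $X\setminus X^{\rm st}$, the claim thus follows from Proposition \ref{key}.

Over $X^{\rm st}$, the pairs with $y\neq y'$ form a set of dimension at most $\dim X+2r-2$. The endomorphisms of $E_x$ with two prescribed distinct eigenlines form a linear subspace of codimension $2r-2$. Those with a multiple eigenvalue form a proper closed subset of this subspace, so they have codimension at least $2r-1$. Since $B$ surjects onto ${\rm End}(E_x)\otimes L_{\pi(x)}$, the claimed bound holds for these pairs. For $y=y'$ the argument is the same, with $r-1$ in place of $2r-2$. This proves the claim.

For general $\varphi$, the fibre $\mathcal{W}_\varphi$ thus has dimension at most $\dim X-1$. It is the part of $Y_\varphi\times_XY_\varphi$ lying over $X\setminus U_\varphi$. For $k\geq 1$, the locus $\Sigma_k$ where the fibres of $f$ have dimension at least $k$ is disjoint from $U_\varphi$. Hence
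$$\dim\Sigma_k+2k\leq\dim\mathcal{W}_\varphi<\dim X,$$
which is (\ref{vs}).

It remains to prove irreducibility. The diagonal embeds $f^{-1}(X\setminus U_\varphi)$ into $\mathcal{W}_\varphi$. By Proposition \ref{smooth}, every component of $Y_\varphi$ therefore meets $f^{-1}(U_\varphi)$ and dominates $X$. As $\dim X\geq 1$, the pairs with $p(y)\neq p(y')$ are dense in $Y_\varphi\times Y_\varphi$. By (\ref{sep}) and Lemma \ref{surj}, the set
$$\{(\varphi,y,y')\,:\,y,y'\in Y_\varphi,\ p(y)\neq p(y')\}$$
is a vector bundle over an open subset of $P\times P$, hence irreducible.

Let $\mathcal{Y}_\eta$ be the generic fibre of $\mathcal{Y}\rightarrow B$. We have shown that $\mathcal{Y}_\eta\times_\eta\mathcal{Y}_\eta$ is irreducible. So $\C(B)$ is algebraically closed in $\C(\mathcal{Y})$, and the general fibre $Y_\varphi$ is irreducible. Finally, $X_\varphi$ is finite and flat over $X$, and it is reduced and irreducible over $U_\varphi$. It is thus reduced and irreducible.\qed

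\subsection{Consequences for quiver moduli}\label{s43}

\begin{corollary}\label{quiver} Let $\bd$ be any dimension vector and $\Theta$ a generic stability with $X=M_\bd^{\Theta-\rm sst}(Q)\neq\emptyset$. Then $X$ has a small alteration. If stable representations exist and $\dim X\geq 1$, there is one of degree $d_i$ for every vertex $i$ with $d_i>0$.
\end{corollary}

\proof The second statement is Theorem \ref{main} for the basic example. For the first, let $(\bd^k,m_k)_k$ be the decomposition type of a general point of $X$. The map
$$\prod_kM_{\bd^k}^{\Theta-\rm sst}(Q)\rightarrow X,\qquad(U_k)_k\mapsto\bigoplus_kU_k^{m_k},$$
is dominant. It is finite because direct sum maps are finite \cite[Section 2.2]{MeR}. Each factor contains stable points, so it is a point or has a small alteration by the second statement.\qed

If there is a loop at the vertex $i$, no general choice is needed, and the cover can be taken to be Galois.

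\begin{theorem}\label{galois} Let $\Theta$ be generic, assume that $M_\bd^{\Theta-\rm st}(Q)\neq\emptyset$, and put $X=M_\bd^{\Theta-\rm sst}(Q)$. Let $\ell$ be a loop at a vertex $i$ with $n=d_i>0$. Let
$$\widetilde{X}=X\times_{\C^n/S_n}\C^n$$
be the cover obtained by ordering the eigenvalues of $V_\ell$. Then $\widetilde{X}$ has a small desingularization $Y$. The group $S_n$ acts on $H_c^*(Y,{\bf Q})$, and
$${\rm IH}_c^*(X,{\bf Q})\simeq H_c^*(Y,{\bf Q})^{S_n}.$$
\end{theorem}

\proof Form $P$ for the bundle with fibre $V_i$. The bundle of complete flags in $\cT$ parametrizes triples $(V,v,F)$, where $F$ is a complete flag in $V_i$ with $F_1=\C v$. Let $Y$ be the closed subvariety on which $V_\ell$ preserves $F$. It is projective over $X$.

Before imposing stability and dividing by $G_\bd$, the triples with $V_\ell F\subset F$ form a vector bundle over the homogeneous space of pairs $(v,F)$. So $Y$ is smooth and irreducible. The eigenvalues on the subquotients of $F$ define a map $Y\rightarrow\widetilde{X}$. It is an isomorphism over the dense open set where $V$ is stable and $V_\ell$ has distinct eigenvalues. As in Theorem \ref{main}, it follows that $\widetilde{X}$ is reduced and irreducible. We have to show that $f:Y\rightarrow X$ is small.

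For a stable representation $U$, let $b(U)$ be the dimension of the variety of complete flags in $U_i$ preserved by $U_\ell$. Consider a non-empty set $\Sigma\subset X$ of points $\bigoplus_kU_k^{m_k}$ on which $\bd^k$, $m_k$ and $b_k=b(U_k)$ are fixed. Put $\delta_k=1-\langle\bd^k,\bd^k\rangle$ and $s=\sum_km_k$. Let $\epsilon_k=1$ if $b_k>0$, and $\epsilon_k=0$ otherwise.

Since the Grothendieck--Springer map is small \cite{Lus}, the matrices whose variety of invariant flags has dimension $b_k$ have codimension at least $2b_k+\epsilon_k$. The map $U\mapsto U_\ell$ is a linear projection. It follows that
\begin{equation}\label{stratum}
\dim\Sigma\leq\sum_k(\delta_k-2b_k-\epsilon_k),\qquad\mbox{and }\delta_k\geq 2b_k\mbox{ for all }k.
\end{equation}

A point of the fibre over $\xi\in\Sigma$ is the isomorphism class of a pair $(V,F)$ whose automorphisms are scalar. Choose a filtration of $V$ with stable subquotients $S_1,\ldots,S_s$; these are the summands of $\xi$ in some order. Split the filtration at every vertex, at $i$ compatibly with $F$. Then $F$ is determined by invariant flags in the spaces $(S_j)_i$ and one of finitely many shuffles. These flags depend on $\sum_km_kb_k$ parameters.

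Now fix $F$. Let $\mathfrak{u}$ be the space of strictly block triangular endomorphisms of $V_i$ which preserve $F$. The off-diagonal part of $V_\ell$ lies in $\mathfrak{u}$, and the off-diagonal blocks of the other arrows are unrestricted. We divide by the group of block triangular base changes which have scalar diagonal blocks and preserve $F$. Its stabilizers are the scalars, and its unipotent part at the vertex $i$ is $1+\mathfrak{u}$. The contributions of the loop $\ell$ and the vertex $i$ thus cancel, as they do in the Euler form. We obtain
$$\dim f^{-1}(\xi)\leq\sum_km_kb_k-\sum_{j<l}\langle{\bf dim}\,S_l,{\bf dim}\,S_j\rangle-(s-1).$$
By symmetry of the Euler form on these dimension vectors, this reads
$$2\dim f^{-1}(\xi)\leq\dim X-(s-1)-\sum_km_k(\delta_k-2b_k).$$
Combining it with (\ref{stratum}), we find
$$\dim\Sigma+2\dim f^{-1}(\xi)\leq\dim X-(s-1)-\sum_k\epsilon_k.$$
The right hand side is less than $\dim X$ unless $s=1$ and $b_1=0$, in which case the fibre is finite. So $f$ is small.

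By Section \ref{s21}, the complex $Rf_*{\bf Q}_Y$ is the intersection complex of the local system attached to a Galois cover with group $S_n$. The deck transformations act on it, and the invariant summand is the intersection complex of $X$.\qed

By \cite{MeR}, the Poincar\'e polynomial of $H_c^*(Y,{\bf Q})^{S_n}$ is thus the Donaldson--Thomas invariant ${\rm DT}_\bd^\Theta(Q)$, up to a shift, under the symmetry assumption made there.

\section{Numerical aspects}\label{s5}

We now ask which degrees a small alteration can have. The obstruction is the ramification of the Brauer class of $\cA$.

\begin{theorem}\label{lower} Let $(R,G,E,\chi)$ be of quiver type, and assume that $X\setminus X^{\rm st}$ has codimension at least two in $X$. Let $x\in R$ have a closed orbit, and put $h=\gcd(\mm(x))$. Then $h$ divides the degree of every small alteration $f:Y\rightarrow X$.
\end{theorem}

\proof Let $\alpha\in{\rm Br}(X^{\rm st})$ be the class of $\cA$, and let $\widehat{X}\rightarrow X$ be a desingularization which is an isomorphism over $X^{\rm st}$. We use two standard facts \cite{CTS}. First, a Brauer class over the function field of a smooth variety extends to the variety if and only if its residues along all prime divisors vanish. Second, residues commute with corestriction.

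We first show that $\deg(f)\cdot\alpha$ extends to $\widehat{X}$. Suppose that a prime divisor of $Y$ has an image of codimension $c\geq 2$. The fibres over this image have dimension at least $c-1$, so smallness gives $c>2(c-1)$, which is absurd. Hence $f^{-1}(X\setminus X^{\rm st})$ contains no divisor, and $f^*\alpha$ extends to $Y$.

Let $\nu$ be the valuation of $\C(X)$ given by a prime divisor of $\widehat{X}$. Since $f$ is proper, every extension of $\nu$ to $\C(Y)$ has a centre on $Y$. So $f^*\alpha$ has residue zero at all these extensions. Taking the corestriction, we see that $\deg(f)\cdot\alpha$ has residue zero at $\nu$, as desired.

Next, we construct an arc in $X$ along which $\alpha$ has a residue of order $h$. Let $H=G_x$ and $N=N_x$. As $h$ divides all $m_k$, we have a diagonal embedding ${\rm GL}_h\rightarrow H$. Under it, $E_x$ is a multiple of the standard representation, and the action on $N$ factors through ${\rm PGL}_h$. Let $\Gamma\simeq({\bf Z}/h)^2$ be the subgroup of ${\rm PGL}_h$ generated by the cyclic permutation matrix and ${\rm diag}(1,\zeta,\ldots,\zeta^{h-1})$, for a primitive $h$-th root of unity $\zeta$. We identify $\Gamma$ with the Galois group of
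$$K'=K(u^{1/h},t^{1/h})\quad\mbox{over}\quad K=\C(u)((t)).$$

By Galois descent, $(N\otimes K')^\Gamma$ is a $K$-form of $N\otimes K'$. It is therefore Zariski dense, and contains a point $z$ lying over the stable locus of $N\git H$. After multiplying by a power of $t$, we can assume that all coordinates of $z$ have positive valuation. The image of $z$ in $N\git H$ is $\Gamma$-invariant. It thus defines a morphism
$${\rm Spec}\,\C(u)[[t]]\rightarrow N\git H$$
which sends the closed point to $0$. By Hensel's lemma, it lifts to the \'etale neighbourhood $W$ in (\ref{luna}). We obtain a morphism $\gamma:{\rm Spec}\,\C(u)[[t]]\rightarrow X$ whose generic point maps to $X^{\rm st}$.

The pullback of $\cA$ to $K$ is $({\rm End}(E_x)\otimes K')^\Gamma$. This is a matrix algebra over $(M_h(\C)\otimes K')^\Gamma$, which is the symbol algebra $(u,t)$ of degree $h$, for some primitive root of unity. Its residue at $t=0$ has order $h$, because $u$ has order $h$ modulo $h$-th powers in $\C(u)^*$.

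Finally, $\gamma$ lifts to $\widehat{X}$ by properness. So the pullback of $\deg(f)\cdot\alpha$ has residue zero, and $h$ divides $\deg(f)$.\qed

\begin{corollary}\label{gcd} Let $\Theta$ be generic. Assume that $X=M_\bd^{\Theta-\rm sst}(Q)$ has positive dimension, and that its non-stable locus has codimension at least two. Then the greatest common divisor of the degrees of all small alterations of $X$ is $\gcd(\bd)$. If $d_i=\gcd(\bd)$ for some vertex $i$, this number is the least degree of a small alteration.
\end{corollary}

\proof Put $h=\gcd(\bd)$. Since $\bd$ admits a stable representation, so does $\bd/h$ \cite[Section 2.2]{BPT}. Let $U$ be one. Theorem \ref{lower}, applied at the point $U^h$, shows that $h$ divides every degree. By Corollary \ref{quiver}, all non-zero $d_i$ occur as degrees.\qed

If $\gcd(\bd)=1$, degree one is attained by the construction of \cite{R}. We do not know whether the degree $\gcd(\bd)$ itself is attained for every $\bd$.

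\section{Arbitrary reductive groups}\label{s6}

For general groups, we replace the eigenvector locus by a complete intersection. This gives up control of the degree.

\begin{proposition}\label{cut} If there is a virtually small morphism $p:P\rightarrow X$, then $X$ has a small alteration.
\end{proposition}

\proof We use induction on $e=\dim P-\dim X$, and may assume that $e\geq 1$. For $k\geq 0$, let $S_k\subset X$ be the locus where the fibres have dimension $e+k$. Then $\dim S_k\leq\dim X-2k$, with strict inequality for $k\geq 1$.

Embed $P$ into a projective space, and let $P'$ be its intersection with a general quadric. By Bertini's theorem, $P'$ is smooth of pure dimension $\dim P-1$. It meets every fibre of $p$, since the fibres are projective of positive dimension.

Three distinct points impose independent conditions on quadrics. So, for $\xi\in S_k$, the quadrics containing a component of $p^{-1}(\xi)$ form a finite union of linear subspaces of codimension at least three. Let $S_k'\subset S_k$ be the locus where the fibre of $P'$ still has dimension $e+k$. For a general quadric, it follows that
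$$\dim S_k'\leq\dim S_k-3<\dim X-2(k+1).$$
For $k\geq 1$, the fibres of $P'$ have dimension at least $(e-1)+k$ only over $S_{k-1}'\cup\bigcup_{j\geq k}S_j$. This set has dimension less than $\dim X-2k$. Hence any component of $P'$ dominating $X$ is virtually small over $X$, of relative dimension $e-1$.\qed

\begin{theorem}\label{general} Let a reductive group $G$ act on a smooth irreducible variety $R$, with a quasi-projective good quotient $X$. Assume that the action is balanced, and that some closed orbit has finite stabilizers. Then $X$ has a small alteration.
\end{theorem}

\proof Passing to the identity component of $G$ replaces $X$ by a finite cover, so we may assume that $G$ is connected. Choose a maximal torus $T$ in a Borel subgroup $B_G$, and put $e=\dim G/B_G$. Only finitely many tori occur as identity components $T_x^0$ of stabilizers of points $x\in R$. We can thus choose a character $\mu$ of $T$ which is non-trivial on each non-trivial $T_x^0$, and which defines an ample line bundle on $G/B_G$. Let $\Omega\subset R\times G/B_G$ be the semistable locus for this line bundle, relative to $X$. Its quotient is projective over $X$.

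We claim that all stabilizers on $\Omega$ are finite. It suffices to consider a point $(x,B_G)$ whose orbit is closed in $\Omega$. Its stabilizer is reductive and contained in $B_G$, so its identity component is a torus. After translating by an element of $B_G$, this torus is $T_x^0$. By semistability, $\mu$ is trivial on it. Hence $T_x^0$ is trivial, as claimed.

If the closed orbit over $\xi\in X$ has finite stabilizers, then $\Omega$ contains $\pi^{-1}(\xi)\times G/B_G$, because every point is semistable for a finite group. Therefore $[\Omega/G]$ is a smooth, irreducible and separated Deligne--Mumford quotient stack of dimension $\dim X+e$. Its coarse moduli space is quasi-projective, and it is proper and surjective over $X$.

By \cite[Theorem 2.1]{KV}, a smooth separated Deligne--Mumford quotient stack with quasi-projective coarse moduli space has a finite flat cover by a smooth quasi-projective scheme. Let $P$ be a connected component of such a cover. Then $p:P\rightarrow X$ is projective and surjective of relative dimension $e$, and
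$$\dim p^{-1}(\xi)\leq\dim\pi^{-1}(\xi)+e-\dim G.$$
For $k\geq 1$, let $\Sigma_k$ be the locus where $\dim p^{-1}(\xi)\geq e+k$. Over $\Sigma_k$, the fibres of $\pi$ have dimension at least $\dim G+k$, so their closed orbits have infinite stabilizers. Lemma \ref{fibreprod} with $j=1$ gives
$$\dim\Sigma_k+2(\dim G+k)\leq\dim R+\dim G-1=\dim X+2\dim G-1.$$
Thus $p$ is virtually small, and Proposition \ref{cut} applies.\qed

\begin{corollary}\label{selfdual} For every self-dual representation $V$ of a reductive group $G$, the quotient $V\git G$ has a finite cover admitting a small desingularization.
\end{corollary}

\proof Let $H$ be the stabilizer of a point in the closed orbit over a general point of $V\git G$, and put $G'=N_G(H)/H$. By the Luna--Richardson theorem \cite{LR}, the group $G'$ is reductive, $V\git G\simeq V^H\git G'$, and the general closed orbit in $V^H$ has trivial stabilizers. The $G'$-module $V^H$ is again self-dual, so Theorem \ref{general} applies.\qed

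\section{Examples}\label{s7}

\subsection{Matrix invariants and Levi invariants}\label{s71}

Let $X=M_n(\C)^m\git{\rm GL}_n(\C)$ with $m,n\geq 2$. This is the moduli space for the quiver with one vertex and $m$ loops. The non-simple locus has codimension $2(m-1)(n-1)-1$. By Corollary \ref{gcd}, the least degree of a small alteration of $X$ is $n$, except when $m=n=2$ and $X={\bf A}^5$.

Theorem \ref{galois} gives the variety of tuples $(A_1,\ldots,A_m,F)$ up to conjugation, where $F$ is a complete flag preserved by $A_1$, and $F_1$ generates $\C^n$ under $A_1,\ldots,A_m$. It is a small desingularization of the cover of $X$ which orders the eigenvalues of $A_1$.

The quotients $\mathfrak{gl}(V)\git\prod_p{\rm GL}(V_p)$, for $V=\bigoplus_pV_p$, are treated in \cite[Section 6.3]{R} when the dimensions of the $V_p$ have no common divisor. The corresponding quiver is symmetric and has a loop at every vertex. So Corollary \ref{quiver} applies for all dimensions, and Theorem \ref{galois} applies whenever simple representations exist.

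\subsection{Vector bundles on curves}\label{s72}

Let $C$ be a smooth projective curve of genus $g\geq 2$. Let $X$ be the moduli space of semistable bundles of rank $r\geq 2$ and degree $d$ on $C$, with or without fixed determinant.

\begin{corollary}\label{bundles} The variety $X$ has a small alteration of degree $r$. If $(g,r)\neq(2,2)$, the greatest common divisor of the degrees of all small alterations of $X$ is $\gcd(r,d)$. In particular, the least degree is then $r$ if $d=0$.
\end{corollary}

\proof Fix a point $c\in C$ and a large integer $l$, and put $M=d+r(l+1-g)$. Then $X$ is a good quotient $R\git{\rm GL}_M(\C)$, where the smooth irreducible variety $R$ parametrizes semistable bundles $V$ with a basis of $H^0(V(lc))$.

At a polystable bundle $V=\bigoplus_kU_k^{m_k}$, the stabilizer is $G_\mm$. The normal space is ${\rm Ext}^1(V,V)$, up to the trivial summand $H^1(\mathcal{O}_C)$ if the determinant is fixed \cite{La}. The local quiver is symmetric, since
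$$\dim{\rm Ext}^1(U_j,U_k)=\delta_{j,k}+(g-1)\,{\rm rk}\,U_j\,{\rm rk}\,U_k.$$
With $\chi=\det$, the bundles with fibres $V_c$ and $H^0(V(lc))$ both satisfy Definition \ref{type}. Theorem \ref{main} gives small alterations of degrees $r$ and $M$, and $\gcd(r,M)=\gcd(r,d)$.

The non-stable locus is covered by direct sums of two bundles of ranks $r_1+r_2=r$. These have codimension $2r_1r_2(g-1)-1$, which is at least two unless $g=r=2$. It remains to apply Theorem \ref{lower} at a point $U^h$, with $U$ stable and $h=\gcd(r,d)$.\qed

\subsection{Principal bundles and character varieties}\label{s73}

Let $G$ be a connected semisimple group. Each component of the moduli space of semistable principal $G$-bundles on $C$ is a good quotient of a smooth variety. The normal space at a polystable bundle $\mathcal{P}$ is $H^1(C,{\rm ad}\,\mathcal{P})$, and stable bundles exist and have finite automorphism groups \cite{Ra}.

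A one-parameter subgroup of ${\rm Aut}(\mathcal{P})$ splits ${\rm ad}\,\mathcal{P}$ into weight bundles. They have degree zero by semistability. The bundles of weights $j$ and $-j$ have the same rank. Their spaces of sections have the same dimension, because ${\rm Aut}(\mathcal{P})$ is reductive. By Riemann--Roch, the action is balanced. So these moduli spaces have small alterations by Theorem \ref{general}.

The same holds for the character varieties $G^m\git G$ of free groups of rank $m\geq 2$. Here the tangent space at any point is a sum of $m$ copies of the Lie algebra of $G$, as a module over the stabilizer.

\subsection{A counterexample}\label{s74}

Without a symmetry assumption, finite covers do not suffice. Consider three vertices arranged in an oriented cycle, with two arrows from each vertex to the next. Take $\bd=(1,1,1)$ and $\Theta=0$. The moduli space $X$ is the four-dimensional cone of decomposable tensors in $\C^2\otimes\C^2\otimes\C^2$. We claim that it has no small alteration.

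Let $f:Y\rightarrow X$ be surjective, with $Y$ smooth and irreducible of dimension four, and let $y\in f^{-1}(0)$. Near $y$, the map $f$ is a tensor with entries in $\mathcal{O}_{Y,y}$ which is decomposable over the fraction field. Since $\mathcal{O}_{Y,y}$ is factorial, Gauss's lemma lets us write it as $a\otimes b\otimes c$ with $a,b,c\in\mathcal{O}_{Y,y}^2$. One of the three vectors vanishes at $y$. Its zero locus has dimension at least two and lies in $f^{-1}(0)$. This violates (\ref{vs}) for $k=2$.

\end{document}
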